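\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pt}{\varphi_\tau}
\newcommand{\ol}{\overline}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\bf Convergence of the optimal drifts in eigenvalue problems with large drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

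\begin{abstract}
We consider the drift which minimizes the principal Dirichlet eigenvalue of $-\Delta+v\cdot\nabla$ in a bounded domain under the constraint $|v|\le\tau$. Hamel, Rossi and Russ conjectured that, in $C^2$ domains, its direction converges almost everywhere to the opposite of the gradient of the distance to the boundary as $\tau\to+\infty$. We prove that the convergence holds at every point where the distance is differentiable, in every domain which is regular for the Dirichlet problem. In $C^2$ domains, we also find the exact asymptotic profile of the gradient of the optimal eigenfunction outside the cut locus. Lastly, we show that a second conjecture of the same authors, on the maximization of the eigenvalue, fails in a smooth convex planar domain.
\end{abstract}


\section{Introduction}\label{intro}

In this paper, $n\ge2$ and $\Om$ is a bounded connected open subset of $\R^n$. We set
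$$d(x):=\operatorname{dist}(x,\partial\Om),\qquad R:=\max_{\ol\Om}d.$$
The open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We call $\Om$ \emph{regular} if all its boundary points are regular for the classical Dirichlet problem. Lipschitz domains are regular, and so are all bounded simply connected planar domains.

Assume for a moment that $\Om$ is of class $C^2$. For $v\in L^\infty(\Om,\R^n)$, let $\lambda_v$ be the principal eigenvalue of $-\Delta+v\cdot\nabla$ with Dirichlet boundary condition, and set
$$\lambda(\tau):=\inf\big\{\lambda_v:\ |v|\le\tau\text{ a.e. in }\Om\big\}.$$
Hamel, Nadirashvili and Russ \cite[Theorem 6.6]{HNR} proved that the infimum is attained by a single field $v_\tau$. It is related to its principal eigenfunction $\pt$ by
\begin{equation}\label{vmin}
v_\tau=-\tau\,\frac{\nabla\pt}{|\nabla\pt|}\quad\text{a.e. in }\Om,
\end{equation}
so that $\lambda(\tau)>0$ and $\pt\in C^2(\Om)\cap C(\ol\Om)$ satisfy, after normalization,
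\begin{equation}\label{evm}
\begin{cases}
-\Delta\pt-\tau|\nabla\pt|=\lambda(\tau)\pt,\quad \pt>0 &\text{in }\Om,\\
\pt=0\ \text{ on }\partial\Om,\qquad \max_{\ol\Om}\pt=1.
\end{cases}
\end{equation}
Problem \eqref{evm} has such a solution if and only if $\Om$ is regular, and \eqref{vmin} is then still a minimizing drift (see Remark~\ref{rem:exist}). From now on, $\Om$ is regular and $(\lambda(\tau),\pt)$ denotes any solution of \eqref{evm}.

The limit $\tau\to+\infty$ was studied by Hamel, Rossi and Russ \cite{HRR} for $C^2$ domains. They showed that $d\to R$ at the maximum points of $\pt$, that $\pt/(1-e^{-\tau d})\to1$ uniformly, and that $\nabla\pt/|\nabla\pt|-\nabla d\to0$ in the layers $\{d\le M/\tau\}$. They conjectured that
$$\frac{\nabla\pt}{|\nabla\pt|}\to\nabla d\quad\text{a.e. in }\Om,$$
which is true in balls \cite{HNR} and in annuli \cite[Theorem 1.4]{HRR}. We are not aware of any later progress on this question. Among related works, let us mention the exponential asymptotics of principal eigenvalues for a given smooth drift \cite{Fri}, the analogue of \eqref{evm} for exit times \cite{LS}, and the recent gradient and eigenvalue bounds of \cite{SS} for operators with large coefficients.

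Our main result proves the conjecture. It needs no smoothness of the boundary, and it covers every point where $\nabla d$ exists.

\begin{theorem}\label{thmain}
Let $\Om$ be regular and let $d$ be differentiable at $x\in\Om$. Then $\nabla\pt(x)\ne0$ for all large $\tau$, and
$$\frac{\nabla\pt(x)}{|\nabla\pt(x)|}\to\nabla d(x),\qquad\frac1\tau\ln|\nabla\pt(x)|\to-d(x)\qquad\text{as }\tau\to+\infty.$$
These limits are uniform on every compact set of points of differentiability of $d$ in $\Om$. In particular, $-v_\tau/\tau\to\nabla d$ a.e. and in $L^p(\Om)$ for all $p<+\infty$.
\end{theorem}

When $\Om$ is of class $C^2$, we also obtain an equivalent of $\nabla\pt$. Let $\Sigma$ be the cut locus, that is, the closure of the set of points of $\Om$ where $d$ is not differentiable. It is a compact subset of $\Om$ of measure zero \cite{CM}. Each $x\in\ol\Om\setminus\Sigma$ has a unique nearest point $\pi(x)\in\partial\Om$. We write $\kappa_1,\dots,\kappa_{n-1}$ for the principal curvatures of $\partial\Om$, counted positively for a ball.

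\begin{theorem}\label{thprofile}
Let $\Om$ be of class $C^2$. Then, as $\tau\to+\infty$,
$$\frac{e^{\tau d(x)}}{\tau}\,\nabla\pt(x)\to A(x)\nabla d(x),\qquad\text{where }\ A(x):=\prod_{i=1}^{n-1}\frac1{1-\kappa_i(\pi(x))\,d(x)},$$
uniformly on compact subsets of $\ol\Om\setminus\Sigma$.
\end{theorem}

Since these compact sets may contain $\partial\Om$, Theorem~\ref{thprofile} includes the boundary layer result \cite[Theorem 1.3]{HRR}.

Our last result is about the maximum $\ol\lambda(\tau)$ of $\lambda_v$ under the constraint $|v|\le\tau$. The associated eigenfunction solves
\begin{equation}\label{evM}
\begin{cases}
-\Delta\ol\vp_\tau+\tau|\nabla\ol\vp_\tau|=\ol\lambda(\tau)\ol\vp_\tau,\quad\ol\vp_\tau>0&\text{in }\Om,\\
\ol\vp_\tau=0\ \text{ on }\partial\Om,\qquad\max_{\ol\Om}\ol\vp_\tau=1.
\end{cases}
\end{equation}
It is conjectured in the introduction of \cite{HRR} that $\ol\vp_\tau\to0$ locally uniformly outside the set $\{d=R\}$. This turns out to be false.

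\begin{theorem}\label{thmax}
There are a smooth bounded convex domain $\Om\subset\R^2$ and a compact segment $I\subset\Om\setminus\{d=R\}$ such that, for all large $\tau$, $\max_I\ol\vp_\tau=1$ and $\ol\vp_\tau\le e^{-\tau/2}$ in a fixed neighborhood of $\{d=R\}$.
\end{theorem}

Let us explain the difficulty in Theorem~\ref{thmain}. The natural approach would be to show that $-\tau^{-1}\ln(1-\pt)\to d$ and to differentiate. But this limit is false in general. In the smaller room of a dumbbell, $1-\pt$ is governed by the width of the neck, and it is exponentially larger than $e^{-\tau d}$ (Remark~\ref{rem:dumbbell}). Heuristically, the optimally controlled diffusion must sooner or later cross the neck, and the risk taken there outweighs all the others. The theorem is thus a statement about exponentially small variations of $\pt$ around an unknown plateau.

The proof goes as follows. A three-spheres inequality first gives $|\nabla\pt|\le e^{-\tau(d+o(1))}$ everywhere. We then call a point \emph{good} if, near this point, $c_\tau-\pt=e^{-\tau(d+o(1))}$ for some constants $c_\tau$. At good points, the direction of $\nabla\pt$ is identified by Bernstein's method and a blow-up. The main step is to show that the set of good points propagates across any sphere whose outward normal is a direction of increase of $d$. It rests on a local version of the method of moving spheres (see e.g.\ \cite{LZ}), in which the radius of the sphere plays the role of a time variable. A geometric argument finally carries the good set from the vicinity of the boundary to every point of differentiability of $d$.

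Some further ideas are borrowed. Proposition~\ref{pro:lower} is a form of Varadhan's formula \cite{Var}. The propagation by touching balls is in the spirit of \cite{Bony}. The geometric argument of Section~\ref{secmain} is inspired by the fact that the generalized gradient flow of $d$ preserves singularities \cite{Lie,ACNS}. The barriers used for Theorem~\ref{thprofile} are of WKB type.

Section~\ref{prel} contains the preliminary estimates. Good points are studied in Section~\ref{secgood} and propagated in Section~\ref{secprop}. Theorems~\ref{thmain}, \ref{thprofile} and~\ref{thmax} are proved in Sections~\ref{secmain}, \ref{secprofile} and~\ref{secmax} respectively.


\section{Preliminary properties of $\lambda(\tau)$ and $\pt$}\label{prel}

We often write $\lambda$ and $\vp$ for $\lambda(\tau)$ and $\pt$. Unless otherwise stated, inequalities are meant for $\tau$ large enough, and $C$ denotes positive constants independent of $\tau$. We say that $f_\tau=e^{-\tau(d+o(1))}$ on a set $E$ if $f_\tau>0$ on $E$ for large $\tau$ and $-\tau^{-1}\ln f_\tau\to d$ \emph{uniformly} on $E$. One-sided bounds are understood in the same way. For any constant $c$, the function $z=c-\vp$ satisfies
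\begin{equation}\label{eqz}
\cF[z]:=\Delta z-\tau|\nabla z|=\lambda\vp\in[0,\lambda].
\end{equation}

\begin{lemma}\label{lem:lambda}
There holds $\lambda(\tau)\le C\tau^2(\tau R)^{n-1}e^{-\tau R}$.
\end{lemma}

\begin{proof}
We may assume that $B_R\subset\Om$. Let
$$\Psi(r)=\int_0^rt^{1-n}e^t\int_0^ts^{n-1}e^{-s}\,ds\,dt,$$
so that $\Psi(r)\sim\Psi'(r)\sim(n-1)!\,r^{1-n}e^r$ as $r\to+\infty$. The $C^2$ function $g(x)=\Psi(\tau R)-\Psi(\tau|x|)$ satisfies $-\Delta g-\tau|\nabla g|=\tau^2$. Hence, in $B_R$,
$$-\Delta(g^2)-\tau|\nabla(g^2)|=2\tau^2\big(g-\Psi'(\tau|x|)^2\big)\le\frac{4\tau^2}{\Psi(\tau R)}\,g^2.$$
Indeed, the inequality is clear where $g\ge\Psi(\tau R)/2$. Elsewhere, $\tau|x|$ is large and $\Psi'(\tau|x|)^2\ge\Psi(\tau|x|)\ge g$. Since $\vp$ is positive and superharmonic, $\vp/(R-|x|)$ has a positive lower bound in $B_R$. So $g^2/\vp$ reaches its maximum inside $B_R$, and at that point we read $\lambda\le4\tau^2/\Psi(\tau R)$.
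\end{proof}

The next lemma says that a nonzero gradient forces exponential growth.

\begin{lemma}\label{lem:local}
Let $\rho\ge3$, and let $Z\in C^2(B_\rho)\cap C(\ol{B_\rho})$ satisfy $0\le\Delta Z-|\nabla Z|\le\e$. Then, with $C$ depending only on $n$,
$$|\nabla Z(0)|\le C\rho^{n-1}e^{-\rho}\Big(\max_{\ol{B_\rho}}Z-Z(0)\Big)+C\e.$$
\end{lemma}

\begin{proof}
Set $M(r)=\max_{\ol{B_r}}Z$ and $\Gamma(x)=\int_1^{|x|}s^{1-n}e^sds$. We have $\Delta\Gamma=|\nabla\Gamma|$, and $\Gamma\ge\frac12\rho^{1-n}e^\rho$ on $\partial B_\rho$. The comparison principle in $B_\rho\setminus\ol{B_1}$ gives
$$Z\le M(1)+2\rho^{n-1}e^{-\rho}\big(M(\rho)-M(1)\big)\Gamma$$
there. Hence $M(2)-M(1)\le C\rho^{n-1}e^{-\rho}(M(\rho)-Z(0))$. The function $W=M(2)-Z$ is nonnegative in $B_2$, it satisfies $|\Delta W-b\cdot\nabla W|\le\e$ for some field with $|b|\le1$, and $\min_{\ol{B_1}}W=M(2)-M(1)$. Harnack's inequality and interior estimates \cite[Theorems 8.17, 8.18 and 9.11]{GT} yield $|\nabla W(0)|\le C(M(2)-M(1)+\e)$.
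\end{proof}

Apply Lemma~\ref{lem:local} to $Z(y)=-\vp(x+y/\tau)$, with $\rho=\tau d(x)$ and $\e=\lambda/\tau^2$. By Lemma~\ref{lem:lambda}, we get
$$|\nabla\vp(x)|\le C\tau\,(\tau d(x))^{n-1}e^{-\tau d(x)}\quad\text{whenever }\tau d(x)\ge3.$$
Consequently, if $x$ and $y$ are joined by a path of length $\ell$ along which $d\ge m\ge3/\tau$, then
\begin{equation}\label{path}
|\vp(x)-\vp(y)|\le C\ell\,\tau^ne^{-\tau m}.
\end{equation}

Lower bounds will come from a linear inequality. Set $k:=(\tau^2/4+1/2)^{1/2}$, so that $2k=\tau+o(1)$.

\begin{lemma}\label{lem:sqrt}
For any $\tau>0$, if $z=c-\vp\ge\lambda$ in an open subset of $\Om$, then $\Delta\sqrt z\le k^2\sqrt z$ in this set.
\end{lemma}

\begin{proof}
By \eqref{eqz}, the function $w=\sqrt z$ satisfies
$$\Delta w=\tau|\nabla w|-\frac{|\nabla w|^2}{w}+\frac{\lambda\vp}{2w}\le\frac{\tau^2}4w+\frac w2.\qedhere$$
\end{proof}

\begin{proposition}\label{pro:lower}
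There holds
\begin{equation}\label{lower}
1+\lambda-\vp\ge e^{-\tau(d+o(1))}\quad\text{on }\ol\Om.
\end{equation}
Moreover, for every compact set $K\subset\Om$ there is $\delta_0>0$ such that
\begin{equation}\label{delta0}
1+\lambda-\vp\le e^{-\tau\delta_0}\quad\text{on }K.
\end{equation}
\end{proposition}

\begin{proof}
Let $G_k(|x|)$ be the decaying fundamental solution of $-\Delta+k^2$. It is decreasing in $|x|$ and in $k$, and $k^{-1}\ln G_k(r)\to-r$ locally uniformly in $(0,+\infty)$. Fix $y\in\partial\Om$ and $\e>0$. Since $y$ is regular, the compact set $E=\ol{B_\e(y)}\setminus\Om$ is not polar. It therefore carries a nonzero positive measure with locally bounded Newtonian (or logarithmic) potential \cite{AG}. A small multiple $\mu$ of this measure satisfies $G_k*\mu\le G_1*\mu\le1$ in $\R^n$ for all $k\ge1$. As $(\Delta-k^2)(G_k*\mu)=0$ in $\Om$, Lemma~\ref{lem:sqrt} and the maximum principle give
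$$\sqrt{1+\lambda-\vp(x)}\ge G_k*\mu(x)\ge\mu(E)\,G_k(|x-y|+\e)\quad\text{for }x\in\Om.$$
Letting $y$ range over a finite $\e$-net of $\partial\Om$, we get $1+\lambda-\vp\ge e^{-\tau(d+2\e+o(1))}$ on $\ol\Om$. This proves \eqref{lower}.

At a point $x_\tau$ where $\vp=1$, \eqref{lower} and Lemma~\ref{lem:lambda} imply $d(x_\tau)\to R$. Now, any two points of the compact set $K\cup\{d\ge R/2\}$ can be joined by a path of bounded length lying in a fixed compact subset of $\Om$. Thus \eqref{delta0} follows from \eqref{path} and Lemma~\ref{lem:lambda}.
\end{proof}

Notice that this proof extends \cite[Theorem 1.1]{HRR} to regular domains, and shows that $\ln\lambda(\tau)\sim-\tau R$.

\begin{remark}\label{rem:exist}
A solution of \eqref{evm} is a positive superharmonic function vanishing on $\partial\Om$, so its existence implies that $\Om$ is regular, by Bouligand's criterion \cite{AG}. Conversely, let $\Om$ be regular, fix $\tau>0$, and let $h\in C(\ol\Om)$ solve $\Delta h=k^2h$ in $\Om$, $h=1$ on $\partial\Om$. Let $(\lambda_j,\vp_j)$ solve \eqref{evm} in smooth domains $\Om_j$ increasing to $\Om$. The sequence $(\lambda_j)$ is nonincreasing \cite[Proposition 2.1]{HRR}, and Lemma~\ref{lem:sqrt} gives $\vp_j\le(1+\lambda_j)(1-h^2)$ in $\Om_j$. By interior estimates and the maximum principle, a subsequence converges to a solution of \eqref{evm} with $\lambda>0$. Finally, $-\Delta\vp+v\cdot\nabla\vp\ge\lambda\vp$ whenever $|v|\le\tau$, with equality for the field \eqref{vmin} (taken equal to $0$ where $\nabla\vp=0$). This field therefore minimizes the principal eigenvalue in the sense of \cite{BNV}.
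\end{remark}

\begin{remark}\label{rem:dumbbell}
Let $\Om'\subset\Om$ be a regular domain of inradius $R'<R$ such that $d\le\e<R-R'$ on $\partial\Om'$. One may think of the smaller room of a dumbbell. Set $M=\max_{\ol{\Om'}}\vp$ and $M'=\max_{\partial\Om'}\vp$. The proof of \eqref{lower}, applied to $M+\lambda-\vp$ in $\Om'$, gives $\lambda\ge(M-M')e^{-\tau(R'+o(1))}$. On the other hand, $1-M'\ge e^{-\tau(\e+o(1))}$ by \eqref{lower} and Lemma~\ref{lem:lambda}. Hence $1-\vp\ge e^{-\tau(\e+o(1))}$ in the whole of $\Om'$, although $d$ may be much larger than $\e$ there.
\end{remark}


\section{Direction of $\nabla\pt$ at good points}\label{secgood}

For $x\in\Om$, let $P(x)$ be the convex hull of the unit vectors $(x-y)/d(x)$, where $y$ ranges over the points of $\partial\Om$ nearest to $x$. We recall some standard facts \cite{CS}. The sets $P(x)$ are compact and the map $P$ has a closed graph. The function $d$ is differentiable at $x$ if and only if $x$ has a unique nearest point, and then $P(x)=\{\nabla d(x)\}$. Moreover,
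\begin{equation}\label{semiconc}
d(x')\le d(x)+p\cdot(x'-x)+\frac{|x'-x|^2}{2d(x)}\qquad\text{for }x,x'\in\Om,\ p\in P(x).
\end{equation}
In particular, if $\xi\cdot p\ge a$ for all $p\in P(x)$ and all $x$ in a segment of direction $\xi$, then $d$ increases at rate at least $a$ along this segment.

We say that a vector $\xi$ is \emph{ascending} at $x$ if $\xi\cdot p>0$ for all $p\in P(x)$. This is an open condition on $(x,\xi)$. There is an ascending vector at $x$ if and only if $0\notin P(x)$, and this implies $d(x)<R$.

\begin{definition}
A point $x_0\in\Om$ is \emph{good} if $0\notin P(x_0)$ and if there are real numbers $c_\tau$ such that $c_\tau-\pt=e^{-\tau(d+o(1))}$ on a neighborhood of $x_0$. The set of good points, which is open, is denoted by $\G$.
\end{definition}

\begin{proposition}\label{pro:good}
Let $x_0\in\G$ and $u_\tau=-\tau^{-1}\ln(c_\tau-\pt)$. If $\tau_j\to+\infty$ and $x_j\to x_0$, then the sequence $\nabla u_{\tau_j}(x_j)$ is bounded, and its limit points belong to
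$$\big\{\theta p:\ 0<\theta\le1,\ p\in P(x_0)\big\}.$$
\end{proposition}

\begin{proof}
We drop the indices $\tau_j$, and set $z=c_\tau-\vp=e^{-\tau u}$. We work in a small ball around $x_0$ in which $u\to d$ uniformly and $\sup d<R$. There, $0<c_\tau<2$, and $\lambda/z\to0$ uniformly by Lemma~\ref{lem:lambda}.

For $x$ near $x_0$, the positive functions
\begin{equation}\label{blowup}
y\mapsto\frac{z(x+y/\tau)}{z(x)}
\end{equation}
solve, in balls of radius tending to $+\infty$, linear equations $\Delta Z=b\cdot\nabla Z+qZ$ with $|b|\le1$ and $q\to0$. By Harnack's inequality and interior estimates, $|\nabla u|\le C_0$ near $x_0$, for a constant $C_0$ independent of $\tau$. Moreover, along subsequences, the functions \eqref{blowup} converge in $C^1_{loc}(\R^n)$ to positive $C^2$ solutions of $\Delta Z=|\nabla Z|$. We may assume that $\nabla u(x_j)\to p_\infty$.

\medskip
\emph{Step 1: $p_\infty$ belongs to the convex hull $\widehat P$ of $P(x_0)\cup\{0\}$.} With $H(p):=|p|^2-|p|$, equation \eqref{eqz} reads
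\begin{equation}\label{equ}
\Delta u=\tau H(\nabla u)-\frac\lambda\tau\big(c_\tau e^{\tau u}-1\big).
\end{equation}
Where $\nabla u\ne0$, the function $u$ is smooth, and the operator $\cL=\Delta-\tau\nabla H(\nabla u)\cdot\nabla$ satisfies
\begin{equation}\label{Lu}
\cL(\partial_iu)=-\frac{\lambda c_\tau}z\,\partial_iu=o(1),\qquad\cL u=-\tau|\nabla u|^2+o(1).
\end{equation}

Fix $\zeta\in\R^n$ and a small $r\in(0,1/4)$. Choose $N$ such that $Nr^2>(C_0+|\zeta|)^2+1$. Let $\phi$ be a mollification of $d$, at a scale smaller than $r$, such that $N|\phi-d|\le r$ in $\ol{B_r(x_0)}$. Set $\psi=\phi-|x-x_0|^2$ and
$$Q=|\nabla u-\zeta|^2-N(u-\psi).$$
We have $Q\le-1+r+o(1)$ on $\partial B_r(x_0)$, whereas $Q(x_j)\ge|p_\infty-\zeta|^2-r-o(1)$. So $Q$ reaches its maximum over $\ol{B_r(x_0)}$ at an interior point $\bar x_j$. Up to a subsequence, $p_j:=\nabla u(\bar x_j)\to\bar p$ and $q_j:=\nabla\psi(\bar x_j)\to\bar q$. Since $Q(\bar x_j)\le|p_j-\zeta|^2+r+o(1)$,
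\begin{equation}\label{pinfty}
|p_\infty-\zeta|^2\le|\bar p-\zeta|^2+2r.
\end{equation}
Suppose that $\bar p\ne0$. By \eqref{Lu}, at the point $\bar x_j$,
$$0\ge\cL Q=2|D^2u|^2+N\tau\big(|p_j|^2-\nabla H(p_j)\cdot q_j\big)+O(1).$$
It follows first that $|D^2u(\bar x_j)|=O(\sqrt\tau)$. By \eqref{equ}, we get $H(\bar p)=0$, that is, $|\bar p|=1$ and $\nabla H(\bar p)=\bar p$. The same inequality then gives $\bar p\cdot\bar q\ge1$. As $|\bar q|\le1+2r$, we obtain $|\bar p-\bar q|^2\le(1+2r)^2-1$. Besides, $\bar q$ lies within distance $2r$ of the convex hull of $\bigcup_{|x-x_0|\le2r}P(x)$.

In all cases, the distance from $\bar p$ to $\widehat P$ thus tends to $0$ with $r$. By \eqref{pinfty},
$$|p_\infty-\zeta|\le\max_{p\in\widehat P}|p-\zeta|\quad\text{for all }\zeta\in\R^n.$$
Sending $\zeta$ to infinity in each direction shows that $p_\infty\in\widehat P$.

\medskip
\emph{Step 2: $p_\infty\ne0$.} Let $\xi$ be an ascending unit vector at $x_0$, and $a=\min_{p\in P(x_0)}\xi\cdot p>0$. Assume that $p_\infty=0$. For any small $t>0$,
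$$u(x_j+t\xi)-u(x_j)\to d(x_0+t\xi)-d(x_0)>\frac{at}2.$$
Hence, for large $j$, there is a smallest $t_j>0$ such that $\partial_\xi u(x_j+t_j\xi)=a/2$, and $t_j\to0$. Let $Z$ be a limit of the functions \eqref{blowup} with $x=x_j+t_j\xi$. Then $Z(0)=1$ and $\partial_\xi Z(0)=-a/2$. By Step~1, $-\nabla Z/Z\in\widehat P$ everywhere, so that
\begin{equation}\label{cone}
V:=-\partial_\xi Z\ge a|\nabla Z|\quad\text{in }\R^n.
\end{equation}
Differentiating $\Delta Z=|\nabla Z|$, we see that $V\in W^{2,p}_{loc}$ for all $p<+\infty$ and $|\Delta V|\le|\nabla V|$ a.e. By the strong maximum principle, $V>0$ in $\R^n$.

If $\tau_jt_j$ had a finite limit point $T$, we would get $\nabla Z(-T\xi)=0$ from $p_\infty=0$. So $\tau_jt_j\to+\infty$, and the definition of $t_j$ implies $Z(-t\xi)\le e^{at/2}$ for all $t>0$. If $|y|\le at$, then $(y+t\xi)\cdot\nabla Z\le0$ everywhere by \eqref{cone}, whence $Z(y)\le Z(-t\xi)$. Therefore $Z\le e^{\rho/2}$ in $B_\rho$ for all $\rho>0$. Lemma~\ref{lem:local}, with $\e=0$ and $\rho\to+\infty$, gives $\nabla Z(0)=0$. This is a contradiction.
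\end{proof}

Since $\nabla\pt=\tau e^{-\tau u_\tau}\nabla u_\tau$, arguing with sequences we deduce the following.

\begin{corollary}\label{cor:good}
Let $K\subset\G$ be compact, and let $\xi$ be a continuous vector field on $K$ which is ascending at each point. Then $\xi\cdot\nabla\pt=e^{-\tau(d+o(1))}$ on $K$. In particular, $\xi\cdot\nabla\pt>0$ on $K$ for large $\tau$.
\end{corollary}


\section{Propagation of good points}\label{secprop}

We begin with the moving spheres argument. In dimension $n\ge3$, the inversion does not preserve supersolutions, because it produces a first order term. The point is that this term is a derivative with respect to the radius of the sphere. It can be absorbed at the price of an error which is smaller than any $e^{-C\tau}$.

\begin{lemma}\label{lem:spheres}
Let $S$ be an open cap of the unit sphere, let $0<r_0<r_1<r_0+R/2$, and $r_2=r_1^2/r_0$. Assume that $r\omega\in\Om$ for all $r\in[r_0,r_2]$ and $\omega\in\ol S$. Assume also that, for large $\tau$,
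\begin{equation}\label{hypspheres}
\vp(r\omega)\le\vp(s\omega)\quad\text{for }r_0\le r\le s\le r_2,\ \omega\in\ol S,\ \text{ if }\omega\in\partial S\text{ or }r=r_0.
\end{equation}
Then, for large $\tau$,
$$\vp(r\omega)\le\vp(s\omega)+2e^{-\tau^{3/2}(r_1-\sqrt{rs})}\quad\text{for all }\omega\in\ol S,\ r_0\le r\le s,\ rs\le r_1^2.$$
\end{lemma}

\begin{proof}
On the compact set $E=\{(x,\sigma):\ x/|x|\in\ol S,\ r_0\le|x|\le\sigma\le r_1\}$, define
$$m=\frac{\sigma^2}{|x|^2}\ge1,\qquad t=\sigma-|x|,\qquad\tilde\vp(x,\sigma)=\vp(mx),\qquad D(x,\sigma)=\vp(x)-\tilde\vp(x,\sigma).$$
Below, $\nabla$ and $\Delta$ act on $x$. The inversion is conformal, and
$$|\nabla\tilde\vp|=m|\nabla\vp(mx)|,\qquad\Delta\tilde\vp=m^2(\Delta\vp)(mx)+2(n-2)\frac{x\cdot\nabla\tilde\vp}{|x|^2},\qquad\sigma\partial_\sigma D=2x\cdot\nabla\tilde\vp.$$
Using \eqref{evm} and $m-1\ge2t/|x|$, we find
\begin{equation}\label{eqD}
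\begin{split}
-\Delta D-\tau|\nabla D|-\lambda D&\le-\tau(m-1)|\nabla\tilde\vp|+2(n-2)\frac{x\cdot\nabla\tilde\vp}{|x|^2}\\
&\le\frac\sigma{|x|^2}\,(n-2-\tau t)^+\,|\partial_\sigma D|.
\end{split}
\end{equation}
We compare $D$ with
$$\Theta=e^{-\tau^{3/2}(r_1-\sigma)}\big(2-e^{-2\tau t}\big).$$
This function satisfies
$$e^{\tau^{3/2}(r_1-\sigma)}\big(-\Delta\Theta-\tau|\nabla\Theta|-\lambda\Theta\big)\ge2\tau^2e^{-2\tau t}-2\lambda\ge\tau^2e^{-2\tau t},$$
by Lemma~\ref{lem:lambda} and because $2t\le2(r_1-r_0)<R$. We also have $e^{\tau^{3/2}(r_1-\sigma)}|\partial_\sigma\Theta|\le2\tau^{3/2}+2\tau$. The factor $(n-2-\tau t)^+$ vanishes unless $e^{-2\tau t}\ge e^{-2(n-2)}$. Hence, for large $\tau$,
\begin{equation}\label{eqTheta}
-\Delta\Theta-\tau|\nabla\Theta|-\lambda\Theta>\frac\sigma{|x|^2}\,(n-2-\tau t)^+\,|\partial_\sigma\Theta|\quad\text{in }E.
\end{equation}

Suppose that $\theta:=\max_ED/\Theta>1$. We have $D=0$ where $|x|=\sigma$, and $D\le0$ where $|x|=r_0$ or $x/|x|\in\partial S$, by \eqref{hypspheres}. Where $\sigma=r_1$, we have $D\le1\le\Theta$. So the maximum is reached in the interior of $E$. At that point,
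$$D=\theta\Theta,\qquad\nabla D=\theta\nabla\Theta,\qquad\partial_\sigma D=\theta\partial_\sigma\Theta,\qquad\Delta D\le\theta\Delta\Theta,$$
and \eqref{eqD} contradicts \eqref{eqTheta}. Thus $D\le\Theta$ in $E$. The conclusion follows by taking $x=r\omega$ and $\sigma=\sqrt{rs}$.
\end{proof}

\begin{proposition}\label{pro:propag}
Let $B\subset\G$ be an open ball and let $x_1\in\Om\cap\partial B$. If the outward normal to $B$ at $x_1$ is ascending at $x_1$, then $x_1\in\G$.
\end{proposition}

\begin{proof}
Replacing $B$ with a smaller tangent ball and translating, we may assume that $B=B_\rho$, that $x_1=\rho\xi$ with $|\xi|=1$, and that $\ol B\setminus\{x_1\}\subset\G$. There are $a>0$ and a ball $U$ centered at $x_1$, with $\ol U\subset\Om\setminus\{0\}$, such that
$$p\cdot\frac x{|x|}\ge a\quad\text{for all }x\in U,\ p\in P(x).$$
So $d$ increases radially in $U$, at rate at least $a$. Choose a cap $S$ centered at $\xi$ with $\rho\ol S\subset U$. Notice that $\rho\,\partial S$ is a compact subset of the open set $\G$. For $\e\in(0,R/6)$, let
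$$r_0=\rho-2\e,\qquad r_1=\rho+\e,\qquad r_2=r_1^2/r_0.$$
We fix $\e$ so small that the set $\mathcal C=\{r\omega:\ r_0\le r\le r_2,\ \omega\in\ol S\}$ is contained in $U$, and that its lateral side $\{\omega\in\partial S\}$ is contained in $\G$.

\medskip
\emph{Step 1: \eqref{hypspheres} holds.} By Corollary~\ref{cor:good}, the radial derivative of $\vp$ equals $e^{-\tau(d+o(1))}$ on the lateral side of $\mathcal C$ and on $\mathcal C\cap\{r\le\rho-\e\}$. This gives \eqref{hypspheres} if $\omega\in\partial S$ or if $s\le\rho-\e$. It also gives, uniformly in $\omega\in\ol S$,
$$\vp((\rho-\e)\omega)-\vp(r_0\omega)\ge e^{-\tau(d(r_0\omega)+o(1))}.$$
For $s\in[\rho-\e,r_2]$, \eqref{path} yields
$$|\vp(s\omega)-\vp((\rho-\e)\omega)|\le C\tau^ne^{-\tau(d(r_0\omega)+a\e)}.$$
The remaining case of \eqref{hypspheres} follows.

\medskip
\emph{Step 2: choice of $c_\tau$ and upper bound.} Let $x_2=r_1\xi$, and fix $\ell$ with $d(x_1)<\ell<d(x_2)$. For $x\ne0$, write $\hat x=r_1x/|x|$. Let $V$ be a small ball centered at $x_1$ such that every $x\in\ol V$ satisfies
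$$x\in\mathcal C,\qquad|x|\le\rho+\frac\e2,\qquad d(x)<\ell,\qquad d>\ell\ \text{ on the segment }[\hat x,x_2].$$
Set $c_\tau=\vp(x_2)+e^{-\tau\ell}$ and $z=c_\tau-\vp$. By \eqref{path}, uniformly in $V$,
$$z(x)=(1+o(1))\,e^{-\tau\ell}+\vp(\hat x)-\vp(x).$$
Applying \eqref{path} on the radial segment $[x,\hat x]$, we get $z\le e^{-\tau(d+o(1))}$ on $V$. By Lemma~\ref{lem:spheres}, there is $c>0$ such that $\vp(\hat x)-\vp(x)\ge-2e^{-c\tau^{3/2}}$ in $V$. Since $\ell<R$, we conclude that
\begin{equation}\label{zpos}
z\ge\tfrac12e^{-\tau\ell}\ge\lambda\quad\text{in }V.
\end{equation}

\medskip
\emph{Step 3: lower bound.} Let $K$ be a compact subset of $B\cap V$. Integrate the radial derivative of $\vp$ outward over a length $1/\tau$, starting from a point of $K$. Corollary~\ref{cor:good} and the positivity of $z$ give
\begin{equation}\label{zK}
z\ge e^{-\tau(d+o(1))}\quad\text{on }K.
\end{equation}
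Fix $\delta\in(0,a\rho)$ with $\ol{B_{4\delta}(x_1)}\subset V$. For $x$ near $x_1$, choose a nearest boundary point $y$, and set $x'=x-\delta(x-y)/d(x)$. Then $d(x')=d(x)-\delta$ and
$$|x'|^2\le|x|^2-2a\delta|x|+\delta^2.$$
The right-hand side is less than $\rho^2$ at $x=x_1$. So there are $\eta_0\in(0,\delta)$ and a compact set $K\subset B\cap V$ such that $B_{\eta_0}(x')\subset K$ and $\ol{B_{2\delta}(x')}\subset V$ for all $x\in B_{\eta_0}(x_1)$.

Let $0<\eta<\eta_0$ and $\mu=k+(n-1)/\eta$. In the annulus $B_{2\delta}(x')\setminus\ol{B_\eta(x')}$, the function $w=e^{-\mu|\cdot-x'|}-e^{-2\mu\delta}$ satisfies $\Delta w\ge k^2w$ and $w\le1$. It vanishes on the outer sphere. By \eqref{zpos}, Lemma~\ref{lem:sqrt} and the maximum principle, and then by \eqref{zK},
$$z(x)\ge\big(e^{-\mu\delta}-e^{-2\mu\delta}\big)^2\min_{\ol{B_\eta(x')}}z\ge e^{-\tau(d(x)+\eta+o(1))},$$
uniformly in $x\in B_{\eta_0}(x_1)$. As $\eta$ is arbitrary, $z=e^{-\tau(d+o(1))}$ on $B_{\eta_0}(x_1)$. Since $0\notin P(x_1)$, the point $x_1$ is good.
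\end{proof}


\section{Convergence of the optimal drifts}\label{secmain}

Theorem~\ref{thmain} will follow from the next statement.

\begin{proposition}\label{pro:diff}
Every point $x_0\in\Om$ where $d$ is differentiable is good.
\end{proposition}

\begin{proof}
Let $y_0$ be the point of $\partial\Om$ nearest to $x_0$, and set $d_0=d(x_0)$, $\xi=\nabla d(x_0)$. For $0<\delta\le d_0$, the point $x^\delta=y_0+\delta\xi$ satisfies $d(x^\delta)=\delta$ and $P(x^\delta)=\{\xi\}$.

\medskip
\emph{Step 1: $x^\delta\in\G$ for small $\delta$.} Let $\delta_0\in(0,d_0)$ be given by \eqref{delta0} for a small closed ball $K$ centered at $x_0$, and fix $\delta<\delta_0$. The vector $\xi$ is ascending in a neighborhood of $[x^\delta,x_0]$. So, for $x$ near $x^\delta$, we have $d\ge d(x)$ on the segment $[x,x+(d_0-\delta)\xi]$, which ends in $K$. By \eqref{path},
$$1+\lambda-\vp(x)\le e^{-\tau\delta_0}+C\tau^ne^{-\tau d(x)}.$$
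Together with \eqref{lower}, this shows that $x^\delta$ is good, with $c_\tau=1+\lambda$.

\medskip
We keep $\delta$ fixed and assume by contradiction that $x_0\notin\G$. Then $x_0$ belongs to the compact set
$$F=\{x\in\Om\setminus\G:\ d(x)\ge\delta\}.$$
Our goal is to prove that $x^\delta\in F$. For $0<\alpha<\delta$, let $g(t)=\sqrt{t^2-\alpha^2}$, so that $g'(t)=t/g(t)>1$. Choose $\theta\in(1,g'(d_0))$ and define
$$f(x)=g(d(x))+\theta|x-x_0|.$$

\emph{Step 2: if $x\in F$ and $f(x)\le f(x_0)$, then}
\begin{equation}\label{steep}
g'(d(x))\,|p|>\theta\quad\text{for all }p\in P(x).
\end{equation}
This is clear if $x=x_0$, because $P(x_0)=\{\xi\}$. Otherwise, write $d=d(x)$, $\ell=|x-x_0|>0$ and $\Lambda=g(d_0)-g(d)$, so that $\Lambda\ge\theta\ell>\ell$. If $y=x-d\,p$ is a nearest boundary point of $x$, then $|x_0-y|\ge d_0$, that is,
$$2d\,p\cdot(x_0-x)\ge d_0^2-d^2-\ell^2.$$
By convexity, this holds for all $p\in P(x)$. Since $d_0^2-d^2=2g(d)\Lambda+\Lambda^2$, we get $2d\ell|p|>2g(d)\theta\ell$, which is \eqref{steep}.

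\medskip
\emph{Step 3: conclusion.} For $\eta>0$, let $x_\eta$ minimize over $F$ the function
$$f_\eta(x)=g(d(x))+\theta\sqrt{|x-x_0|^2+\eta^2}.$$
Then $f(x_\eta)\le f(x_0)+\theta\eta$. As $F$ is compact and $P$ has a closed graph, \eqref{steep} holds at $x_\eta$ for all small $\eta$. We claim that $d(x_\eta)=\delta$ for such $\eta$.

Assume that $d(x_\eta)>\delta$. Write $g'=g'(d(x_\eta))$, and let $e$ be the gradient of $\sqrt{|x-x_0|^2+\eta^2}$ at $x_\eta$, so that $|e|\le1$. Let $p_0$ minimize $|g'p+\theta e|$ over $p\in P(x_\eta)$, and set $\zeta=g'p_0+\theta e$. For all $p\in P(x_\eta)$, by minimality and \eqref{steep},
$$\zeta\cdot p\ge\zeta\cdot p_0\ge|p_0|\big(g'|p_0|-\theta\big)>0.$$
Thus $\zeta$ is ascending at $x_\eta$. By \eqref{semiconc},
$$f_\eta(x)\le f_\eta(x_\eta)+\zeta\cdot(x-x_\eta)+C|x-x_\eta|^2\quad\text{near }x_\eta.$$
Hence, for small $r>0$, we have $f_\eta<f_\eta(x_\eta)$ and $d>\delta$ in the ball $B=B_{r|\zeta|}(x_\eta-r\zeta)$. This ball does not meet $F$, so it is contained in $\G$. Its outward normal at $x_\eta$ is $\zeta/|\zeta|$. Proposition~\ref{pro:propag} gives $x_\eta\in\G$, which is absurd. The claim is proved.

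Letting $\eta\to0$, we find a point $x\in F$ with $d(x)=\delta$ and $|x-x_0|\le g(d_0)-g(\delta)$. Letting then $\alpha\to0$, we find $x\in F$ with $d(x)=\delta$ and $|x-x_0|\le d_0-\delta$. A boundary point nearest to $x$ is within distance $d_0$ of $x_0$, so it equals $y_0$, and equality in the triangle inequality forces $x=x^\delta$. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Let $d$ be differentiable at $x_0$, and let $x_j\to x_0$ and $\tau_j\to+\infty$. By Propositions~\ref{pro:diff} and~\ref{pro:good}, up to a subsequence, $\nabla u_{\tau_j}(x_j)\to\theta\nabla d(x_0)$ for some $\theta\in(0,1]$. Moreover, $u_{\tau_j}(x_j)\to d(x_0)$ and $\nabla\pt=\tau e^{-\tau u_\tau}\nabla u_\tau$. Hence $\nabla\vp_{\tau_j}(x_j)\ne0$ for large $j$, and
$$\frac{\nabla\vp_{\tau_j}(x_j)}{|\nabla\vp_{\tau_j}(x_j)|}\to\nabla d(x_0),\qquad\frac1{\tau_j}\ln|\nabla\vp_{\tau_j}(x_j)|\to-d(x_0).$$
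The sequences are arbitrary and $\nabla d$ is continuous on the set where it exists, so the limits hold with the stated uniformity. The last assertion follows from Rademacher's theorem and dominated convergence.
\end{proof}


\section{Asymptotic profile of $\nabla\pt$}\label{secprofile}

In this section, $\Om$ is of class $C^2$. We use the following facts, see \cite{CM} and \cite[Section 14.6]{GT}. The function $d$ is of class $C^2$ in $\ol\Om\setminus\Sigma$, where $\kappa_i(\pi(x))d(x)<1$ and
$$\Delta d(x)=-\sum_{i=1}^{n-1}\frac{\kappa_i(\pi(x))}{1-\kappa_i(\pi(x))d(x)}.$$
Furthermore, if $x_0\in\ol\Om\setminus\Sigma$, $y_0=\pi(x_0)$ and $\xi=\nabla d(x_0)$, there is $T>d(x_0)$ such that $y_0+t\xi\in\ol\Om\setminus\Sigma$ and $d(y_0+t\xi)=t$ for all $t\in[0,T]$.

\begin{proof}[Proof of Theorem~\ref{thprofile}]
It suffices to prove the uniform convergence near a given point $x_0\in\ol\Om\setminus\Sigma$. With the above notation, fix $d(x_0)<t_1<t_2<t_3<T$, and set
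$$z=\vp(y_0+T\xi)-\vp.$$
By \eqref{delta0}, $z\to1$ on $\partial\Om$. Let $\mathcal N$ be a thin compact neighborhood, relative to $\ol\Om$, of the segment $[y_0,y_0+t_2\xi]$. We take it disjoint from $\Sigma$ and such that $d<t_3$ in $\mathcal N$.

\medskip
\emph{Step 1: $z=e^{-\tau(d+o(1))}$ on $\mathcal N$.} From $x\in\mathcal N$, move in the direction $\xi$ up to the hyperplane $y_0+T\xi+\xi^\perp$, and then straight to $y_0+T\xi$. If $\mathcal N$ is thin enough, the first segment avoids $\Sigma$ and $\partial_\xi d\ge1/2$ on it. By \eqref{path}, the second segment contributes $O(e^{-\tau t_3})$ to $z(x)$. The upper bound on $z$ follows from \eqref{path} if $\tau d(x)\ge3$, and from $z\le1$ otherwise.

For the lower bound, let $\delta_0$ be given by \eqref{delta0} for $K=\{y_0+T\xi\}$. If $d(x)\le\delta_0/2$, we use $z\ge1+\lambda-\vp-e^{-\tau\delta_0}$ and \eqref{lower}. If $d(x)\ge\delta_0/2$, we integrate the estimate of Corollary~\ref{cor:good} along the first segment. This is allowed because $\Om\setminus\Sigma\subset\G$ by Proposition~\ref{pro:diff}.

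\medskip
\emph{Step 2: $e^{\tau d}z\to A$ uniformly near $x_0$.} Let $\bar x$ range over a small fixed neighborhood of $x_0$ in $\ol\Om$, on which $\sup d<t_1$. All the estimates below are uniform in $\bar x$. We use orthonormal coordinates $(x',t)\in\R^{n-1}\times\R$ with origin $\pi(\bar x)$, the $t$-axis being directed by $e=\nabla d(\bar x)$. Let
$$\psi(t)=\sum_{i=1}^{n-1}\ln\big(1-\kappa_i(\pi(\bar x))\,t\big),\qquad\cT=\{x\in\Om:\ |x'|<r,\ -r<t<t_2\}.$$
For small $r$, we have $\ol\cT\subset\mathcal N$, and $t\ge-|x'|$ and $t>-r$ in $\ol\cT$ by the exterior ball condition. On the axis $\{x'=0,\ 0\le t\le t_2\}$, there holds $d=t$, $\nabla d=e$ and $\Delta d=\psi'(t)$. Hence, in $\ol\cT$,
\begin{equation}\label{tube}
|d-t|+|\nabla d-e|\le C|x'|,\qquad|\Delta d-\psi'(t)|\le m(r),
\end{equation}
where $m(r)\to0$ as $r\to0$. We can therefore fix $M>0$ such that, for all small $r$, the function $\beta=e^{Mt}|x'|^2$ satisfies $\nabla d\cdot\nabla\beta\ge|x'|^2$ in $\cT$.

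Given $\gamma\in(0,1)$, define for small $\e>0$
$$w^\pm=d\pm\e\beta+\frac1\tau\big(\psi(t)\pm\gamma(1+t)\big).$$
Recall that $H(p)=|p|^2-|p|$. We have $H(\nabla d+q)=\nabla d\cdot q+O(|q|^2)$ for small $q$, and here $q=\nabla w^\pm-\nabla d=O(\e|x'|+1/\tau)$. Using \eqref{tube}, we obtain in $\cT$
$$\pm\big(\tau H(\nabla w^\pm)-\Delta w^\pm\big)\ge\tau\e(1-C\e)|x'|^2+\gamma-m(r)-C\Big(r+\e+\frac1\tau\Big)\ge\frac\gamma2,$$
provided that $r$ and $\e$ are fixed small enough and $\tau$ is large. We also take them so small that $\sup_\cT w^+\le t_3<R$. Since $\cF[e^{-\tau w}]=\tau e^{-\tau w}(\tau H(\nabla w)-\Delta w)$, Lemma~\ref{lem:lambda} and \eqref{eqz} give
\begin{equation}\label{barriers}
\cF[e^{-\tau w^-}]<0\le\cF[z]\le\lambda<\cF[e^{-\tau w^+}]\quad\text{in }\cT.
\end{equation}
We claim that
\begin{equation}\label{sandwich}
e^{-\tau w^+}-e^{-\tau t_1}\le z\le e^{-\tau w^-}+e^{-\tau t_1}\quad\text{in }\ol\cT.
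\end{equation}
By \eqref{barriers}, it is enough to check this on $\partial\cT$. On $\partial\Om\cap\ol\cT$, we have $|t|\le Cr$, so that $\pm\tau w^\pm\ge\gamma/2$ if $r$ is small, whereas $z\to1$. Where $|x'|=r$, the quantities $\pm(w^\pm-d)$ are bounded below by a positive constant, and Step~1 applies. Where $t=t_2$, we have $d\ge t_2-Cr>t_1$, so that both $z$ and $e^{-\tau w^+}$ lie between $0$ and $e^{-\tau t_1}$. This proves \eqref{sandwich}.

At $\bar x$, we have $x'=0$, $t=d(\bar x)$ and $e^{-\psi(t)}=A(\bar x)$. Thus
$$A(\bar x)\,e^{-\gamma(1+R)}-o(1)\le e^{\tau d(\bar x)}z(\bar x)\le A(\bar x)\,e^{\gamma(1+R)}+o(1),$$
and $\gamma$ is arbitrary.

\medskip
\emph{Step 3: convergence of the gradient.} For $\bar x$ near $x_0$, consider the function $Z(y)=e^{\tau d(\bar x)}z(\bar x+y/\tau)$ in $\ol{B_2}\cap\tau(\ol\Om-\bar x)$. By Step~2,
$$Z(y)-A(\bar x)\,e^{-\nabla d(\bar x)\cdot y}\to0$$
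uniformly in $y$ and $\bar x$. Moreover, $\Delta Z-|\nabla Z|\to0$ uniformly, and $Z$ is constant on $\tau(\partial\Om-\bar x)$. These rescaled boundaries are uniformly of class $C^2$. By $W^{2,p}$ estimates up to the boundary \cite[Theorems 9.11 and 9.13]{GT}, the functions $Z$ are bounded in $C^{1,1/2}$ in $\ol{B_1}\cap\tau(\ol\Om-\bar x)$. By interpolation, $\nabla Z(0)+A(\bar x)\nabla d(\bar x)\to0$ uniformly in $\bar x$. Since $\nabla Z(0)=-\tau^{-1}e^{\tau d(\bar x)}\nabla\vp(\bar x)$, the theorem follows.
\end{proof}


\section{The maximization problem}\label{secmax}

In this section $n=2$. For a $C^2$ function $U$, set
$$\Lambda[U]:=\frac{\tau^2}4-\frac{\tau^2}4\big(|\nabla U|-1\big)^2+\frac\tau2\Delta U.$$
The function $w=e^{-\tau U/2}$ satisfies $-\Delta w+\tau|\nabla w|=\Lambda[U]\,w$. Comparing with \eqref{evM}, we see that
\begin{equation}\label{touch}
\begin{cases}
\ol\lambda(\tau)\le\Lambda[U]&\text{at any interior local minimum of }\ol\vp_\tau e^{\tau U/2},\\
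\ol\lambda(\tau)\ge\Lambda[U]&\text{at any interior local maximum of }\ol\vp_\tau e^{\tau U/2}.
\end{cases}
\end{equation}
We first show that $\ol\lambda(\tau)-\tau^2/4$ is at most a small multiple of $\tau$ in long domains.

\begin{lemma}\label{lem:long}
There is $L\ge30$ such that, if $\Om\supset[0,L]\times[-1,1]$, then $\ol\lambda(\tau)\le\tau^2/4+\tau/100$ for large $\tau$.
\end{lemma}

\begin{proof}
On $(-1,1)$, let $g(s)=-\ln(1-s^2)$ and $b_0=\sqrt{(1-g'^2)^+}$. The function $b_0$ is continuous with compact support. Choose smooth even functions $h_1$, $h_2$ on $(-1,1)$ such that
$$0\le h_1'\le1\ \text{ and }\ h_2'\ge0\ \text{ on }[0,1),\qquad h_1'=1\ \text{ on }[\tfrac12,1),\qquad h_2=0\ \text{ on }[0,\tfrac12],$$
and $h_2=g$ near $\pm1$. On the square $(-1,1)^2$, define the continuous maps
$$W(s,y)=\big(g'(s),\,b_0(s)h_1'(y)+h_2'(y)\big),\qquad\mu(s,y)=b_0(s)h_1''(y)+h_2''(y).$$
If $|W(s,y)|=1$ and $y\ge0$, then $b_0(s)h_1'(y)+h_2'(y)=b_0(s)$. This forces $h_2'(y)=0$, and either $b_0(s)=0$ or $h_1'(y)=1$. As $0$ and $1$ are extremal values of $h_2'$ and $h_1'$ on $[0,1)$, we get $\mu(s,y)=0$. By symmetry, $\mu=0$ on $\{|W|=1\}$. Since $|W|\to+\infty$ at the boundary of the square, there is $\eta>0$ such that $\mu\le1/100$ on the compact set $\{\,||W|-1|\le2\eta\}$.

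Let $b\in C_c^\infty(-1,1)$, $0<\e\le1/15$ and $L=2/\e$. In the rectangle $(0,L)\times(-1,1)$, set
$$U(x_1,x_2)=\frac{g(s)}\e+b(s)h_1(x_2)+h_2(x_2),\qquad s=\e x_1-1.$$
Then, with $W$ and $\mu$ evaluated at $(s,x_2)$,
$$\nabla U=W+\big(\e b'h_1,\,(b-b_0)h_1'\big),\qquad\Delta U=\mu+(b-b_0)h_1''+\e g''+\e^2b''h_1.$$
Choose $b$ uniformly close to $b_0$, and then $\e$ small. We obtain $|\nabla U-W|\le\eta$ everywhere, and $\Delta U\le1/50$ wherever $||\nabla U|-1|\le\eta$. Furthermore, $g''=2+sg'+g'^2$, so that $\Delta U\le C(1+|\nabla U|^2)$ in the rectangle. Hence, for large $\tau$, $\Lambda[U]\le\tau^2/4$ wherever $||\nabla U|-1|>\eta$. Altogether, $\Lambda[U]\le\tau^2/4+\tau/100$. As $U\to+\infty$ at the boundary of the rectangle, $\ol\vp_\tau e^{\tau U/2}$ has an interior minimum, and \eqref{touch} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmax}]
Take $L$ from Lemma~\ref{lem:long}. In the convex hull of $B_2\cup B_{3/2}((L,0))$, the distance to the boundary is maximal only at the origin. Let $\Om$ be a smooth convex domain, symmetric about the $x_1$-axis, and so close to this convex hull that
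$$[0,L]\times[-1,1]\subset\Om\subset(-3,L+3)\times(-3,3),\qquad\{d=R\}\subset B_1.$$
Let $a=(10,0)$ and $U(x)=|x-a|$, for which $\Lambda[U]=\tau^2/4+\tau/(2|x-a|)$. In $\Om\cap\{x_1<10\}$ we have $0<|x-a|<50$. By \eqref{touch} and Lemma~\ref{lem:long}, for large $\tau$ the function $\ol\vp_\tau e^{\tau U/2}$ has no local maximum in this open set. On its boundary, the function is at most $e^{3\tau/2}$. Therefore
$$\ol\vp_\tau(x)\le e^{-\tau(|x-a|-3)/2}\le e^{-\tau/2}\quad\text{if }x_1\le6,$$
and in particular in $B_1$. The same argument with $a=(L-10,0)$ gives $\ol\vp_\tau\le e^{-\tau/2}$ for $x_1\ge L-6$.

Finally, we use the symmetry theorem of Berestycki and Nirenberg \cite{BN}. In a bounded domain which is convex in $x_2$ and symmetric about $\{x_2=0\}$, a positive classical solution of $\Delta u+f(u,|\nabla u|)=0$ vanishing on the boundary, with $f$ Lipschitz continuous, is even in $x_2$ and decreasing in $|x_2|$. Hence $\ol\vp_\tau$ takes its maximal value $1$ on the segment $I=[6,L-6]\times\{0\}$, which is contained in $\Om\setminus\{d=R\}$.
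\end{proof}


\end{document}
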